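\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Averages over Gaussian Ensembles of Non-Hermitian Matrices with an Antilinear Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sinclair expressed the average of a multiplicative class function over the real Ginibre ensemble as a Pfaffian. We determine the symmetry classes to which this formula extends. Of the 28 non-Hermitian classes with an antilinear symmetry, twelve have no transposition symmetry. In these the formula holds for every size, signature and degree of non-Hermiticity. In the other sixteen it fails, whatever skew-symmetric inner product is used, as soon as the rank is at least three and non-real eigenvalue variables occur.
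\end{abstract}

\section{Introduction}

Let $X$ be a matrix with independent standard real Gaussian entries, that is, an element of GinOE. Let $\Psi(X)$ be the product of the values of a function $\psi$ at the eigenvalues of $X$. Sinclair \cite{S} showed that the average of $\Psi$ is a Pfaffian. His proof starts from the joint eigenvalue density (JPDF) of Lehmann and Sommers \cite{LS} and Edelman \cite{E}, and his formula led to the correlation functions of the ensemble \cite{FN1,BS}.

GinOE belongs to one of the 38 symmetry classes of non-Hermitian matrices \cite{BL,KSUS}. Ten of these are complex vector spaces, like the complex Ginibre ensemble. The other 28 have an antilinear symmetry, and it is for these that one can ask for Sinclair's formula. We know of published Pfaffian formulas in five of them: real matrices, including partly symmetric ones \cite{FN2}; quaternion matrices \cite{Ka}; real and quaternion chiral matrices \cite{APS,AKP,A}; and the pseudo-Hermitian matrices which model the Wilson Dirac operator \cite{KVZ,Ki}. Each rests on a separate computation of the JPDF. A numerical study of many other classes is in \cite{XSK}.

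Here we prove a single formula for all the classes without a transposition symmetry $X=UX^{\mathsf T}U^{-1}$, and we prove that no formula of this shape exists in the others. The same symmetry was found numerically to govern the bulk statistics \cite{HKKU}. For the two complex classes of symmetric and self-dual matrices, Xiao, Chen and Ryu \cite{XCR} recently showed that the JPDF solves Calogero equations. An equation of that kind also enters our converse.

Our proof of the formula uses no non-Hermitian JPDF. For polynomial $\psi$, a heat flow reduces the average to a Hermitian ensemble. This step is an algebraic form of the method of Pandey and Mehta \cite{PM} for the GOE--GUE transition, and uses de Bruijn's integration technique \cite{dB}. A homogeneity argument then shows that polynomial $\psi$ suffice.

We now describe the ensembles. Let $\mc H$ be one of the ten Altland--Zirnbauer spaces of Hermitian matrices \cite{AZ}, and let $V=\mc H\oplus i\mc H$. We list the eigenvalues of $X\in V$ as $\gamma_1,\dots,\gamma_N$ after removing the repetitions common to all of $V$. That is, forced zeros are omitted, Kramers pairs are counted once, and so are forced pairs $\pm\gamma$. We call $N$ the \emph{rank}. The \emph{eigenvalue variables} are
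\[
z_j:=\gamma_j^{\delta},\qquad \delta:=\begin{cases}1&\text{in the three Wigner--Dyson types},\\ 2&\text{in the other seven}.\end{cases}
\]
Their elementary symmetric functions $e=(e_1,\dots,e_N)$ are polynomials on $V$. The quadratic form $B(X):=\sum_j\gamma_j^2$ is a multiple of $\Tr X^2$ and makes $\mc H$ a Euclidean space. With $\Delta(z):=\prod_{j<k}(z_k-z_j)$, Lebesgue measure on $\mc H$ induces a multiple of
\begin{equation}\label{eq:weyl}
|\Delta(z)|^\beta\,d\gamma\quad(\delta=1),\qquad\qquad |\Delta(z)|^\beta\prod_j|\gamma_j|^{2\nu+1}\,d\gamma\quad(\delta=2).
\end{equation}
This defines $\beta\in\{1,2,4\}$ and $\nu\geq-1/2$. The types without transposition symmetry are those with $\beta=2$.

A \emph{real form} of $V$ is the fixed space $\mf q$ of an involution of $V$ of the form $X\mapsto\pm U\overline XU^{-1}$ or $X\mapsto\pm UX^*U^{-1}$, with $U$ unitary. The classification identifies $\mf q$ with $i\mf q$, so when $\delta=1$ we take the sign to be $+$. Then $e$ is real on $\mf q$, and the $z_j$ are real or occur in conjugate pairs. The real forms make up the 28 classes above.

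The involution splits $\mc H$ into orthogonal eigenspaces $\mc H_\pm$, and $\mf q=\mc H_+\oplus i\mc H_-$. For $a,b>0$ the \emph{Gaussian ensemble} on $\mf q$ is the law of
\[
X=\sqrt a\,X_++i\sqrt b\,X_-,
\]
where $X_\pm$ are independent standard Gaussian vectors in $\mc H_\pm$. Averages are written $\la\cdot\ra$ or $\la\cdot\ra_{a,b}$. GinOE is the case $\mf q=\R^{N\times N}$, $a=b=1$. Given a Borel function $\psi:\C\to\C$, we set $\Psi(X):=\psi(z_1)\cdots\psi(z_N)$.

\section{Statement of Results}

When $\beta=2$, the space $V$ is $\mf{gl}_N(\C)$, $\mf{so}_n(\C)$, $\mf{sp}_{2N}(\C)$, or the space of chiral matrices
\[
X=\begin{bmatrix}0&A\\A'&0\end{bmatrix},\qquad A\in\C^{N\times(N+\nu)},\quad A'\in\C^{(N+\nu)\times N}.
\]
Up to a unitary change of basis and multiplication by $i$, their real forms are the twelve families of Table~\ref{tab} \cite{Be,KSUS}. There $\eta_{p,q}=\operatorname{diag}(I_p,-I_q)$, and $p\geq q$ in families 3, 4 and 7. In family 12 we have $p+q=N$ and $p'+q'=N+\nu$, and we put
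\begin{gather*}
n_1=\min(p,p'),\qquad n_2=\min(q,q'),\qquad n_0=N-n_1-n_2,\\
\nu_1=|p'-p|-n_0,\qquad \nu_2=|q'-q|-n_0 .
\end{gather*}
Then $\nu_1,\nu_2\geq0$ and $\nu_1+\nu_2=\nu$. Changing the sign of both $\eta$'s if necessary, we assume $n_1\geq n_2$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rlcll}
&$\mf q$&$\nu$&companion&borders\\ \hline
1&$\mf{gl}_N(\R)$&&$N=2$&$[\lambda_0]_N$\\
2&$\mf{gl}_{N/2}(\mathbb H)$&&$N=2$&none\\
3&$X=\eta_{p,q}X^*\eta_{p,q}$, \ $p+q=N$&&$p=q=1$&$\lambda_k$, \ $0\le k<p-q$\\ \hline
4&$\mf{so}(p,q)$, \ $p+q=2N$&$-1/2$&$\mf{so}(2,2)$&$Z(N-q)$, $[\lambda_{1,0}]_q$\\
&$\mf{so}(p,q)$, \ $p+q=2N+1$&$1/2$&$\mf{so}(3,2)$&$Z(N-q)$, $[\lambda_{2,1}]_q$\\
5&$\mf{so}^*(2N)$&$-1/2$&$N=2$&$[\lambda_{0,1}]_N$\\
6&$\mf{sp}_{2N}(\R)$&$1/2$&$N=2$&$[\lambda_{2,1}]_N$\\
7&$\mf{sp}(p,q)$, \ $p+q=N$&$1/2$&$\mf{sp}(1,1)$&$Z(p-q)$\\ \hline
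8&$A,A'$ real&$\nu$&$N=2$&$[\lambda_{\nu+1,\nu+1}]_N$\\
9&$A,A'$ quaternionic ($N,\nu$ even)&$\nu$&$N=2$&none\\
10&$A'=\overline A$&$0$&$N=2$&$[\lambda_{2,0}]_N$\\
11&$A,A'$ Hermitian&$0$&$N=2$&$[\lambda_{1,1}]_N$\\
12&$A'=\eta_{p',q'}A^*\eta_{p,q}$&$\nu$&$p=q=1$,&$Z(n_0)$, $\lambda_{2\nu_1+2+2k,\,2\nu_2}$,\\
&&&$(p',q')=(1+\nu_1,1+\nu_2)$&$0\le k<n_1-n_2$\\ \hline
\end{tabular}
\caption{The real forms with $\beta=2$.}\label{tab}
\end{table}

The table assigns two objects to $\mf q$. The first is a \emph{companion}, which is a member of the same family with rank two and the same $\nu,a,b$. Averaging over the companion defines a skew-symmetric inner product
\begin{equation}\label{eq:omega}
\omega(f_1,f_2):=\E\left[\frac{f_1(z_1)f_2(z_2)-f_1(z_2)f_2(z_1)}{z_2-z_1}\right].
\end{equation}
Let $h(z_1,z_2)$ be the density of $(z_1+z_2,z_1z_2)\in\R^2$ in the companion; it exists by Lemma~\ref{lem:pde}. Then $\omega$ splits into a real and a complex part, as in \cite{S}:
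\begin{equation}\label{eq:omega2}
\begin{split}
\omega(f_1,f_2)={}&\int_{\R^2}f_1(x_1)f_2(x_2)\sgn(x_2-x_1)\,h(x_1,x_2)\,dx_1dx_2\\
&-2i\int_\C f_1(\overline w)f_2(w)\sgn(\im w)\,h(\overline w,w)\,d^2w .
\end{split}
\end{equation}

The second is a list of linear functionals $\ell_1,\dots,\ell_d$, the \emph{borders}, drawn from
\[
\lambda_k(f):=\E\big[\xi^kf(\sqrt a\,\xi)\big],\qquad \lambda_{s,t}(f):=\E f\big(a\chi_s^2-b\chi_t^2\big).
\]
Here $\xi$ is standard normal, and the two chi-squared variables are independent, with $\chi^2_0=0$. In the table, $[\lambda]_n$ means that $\lambda$ is included only when $n$ is odd, and $Z(n)$ is the list $\lambda_{0,2\nu+2+2k}$, $0\leq k<n$. In every case $N-d=2m$ for an integer $m\ge0$.

Let $\mathbf P=\{P_1,\dots,P_N\}$ be monic polynomials with $\deg P_j=j-1$. Define the antisymmetric matrix of order $N+d$
\begin{equation}\label{eq:U}
U_{\mathbf P}:=\begin{bmatrix}\omega(\psi P_j,\psi P_k)&\ell_i(\psi P_j)\\-\ell_i(\psi P_k)&0\end{bmatrix},\qquad 1\leq j,k\leq N,\quad 1\leq i\leq d .
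\end{equation}

\begin{thm}\label{thm:1}
Let $\mf q$ be any space in Table~\ref{tab} and let $a,b>0$. The value $\mc C$ of $\Pf U_{\mathbf P}$ at $\psi=1$ is not zero. For every Borel function $\psi$ such that the expectations defining $U_{\mathbf P}$ converge absolutely, $\la\Psi\ra$ exists and
\begin{equation}\label{eq:main}
\la\Psi\ra=\mc C^{-1}\Pf U_{\mathbf P}.
\end{equation}
\end{thm}

No regularity of $\psi$ is required. For instance, taking $\psi$ constant on each real half-line and on $\C\setminus\R$ gives the joint generating function of the numbers of positive, negative and non-real $z_j$. The JPDF is a by-product of the proof. Write $\ell_i(f)=\int_\R f v_i\,dx$.

\begin{cor}\label{cor:1}
In the setting of Theorem~\ref{thm:1}, let $L+2M=N$. The joint density of $L$ real variables $x_1<\dots<x_L$ and an unordered set of $M$ variables $w_n$ in the upper half-plane is
\[
\mc C^{-1}\,2^M\,|\Delta(z)|\,\prod_{n=1}^Mh(\overline{w_n},w_n)\;\Pf\begin{bmatrix}\sgn(k-j)\,h(x_j,x_k)&v_i(x_j)\\-v_i(x_k)&0\end{bmatrix},
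\]
where the matrix has order $L+d$.
\end{cor}

For the converse we allow much more freedom. Say that an ensemble \emph{has a Pfaffian formula} if \eqref{eq:main} holds for all $\psi\in C_c^\infty(\C)$ for some constant $\mc C\ne0$, some $d\equiv N \pmod 2$, some antisymmetric distribution $\omega$ on $\C^2$ and some distributions $\ell_1,\dots,\ell_d$ on $\C$. All of these may depend on $\mf q$, $N$, $a$ and $b$.

\begin{thm}\label{thm:2}
Let $\mf q$ be any real form of rank $N\geq3$, let $a,b>0$, and suppose that some $z_j$ is non-real with positive probability. Then the Gaussian ensemble on $\mf q$ has a Pfaffian formula if and only if $\beta=2$. When $\beta=4$, there is also no Pfaffian formula for the list of $2N$ variables in which Kramers pairs are counted twice.
\end{thm}

Both hypotheses are needed. In rank two, \eqref{eq:omega} always gives a Pfaffian formula, and the GOE has one although $\beta=1$. Every class contains ensembles which satisfy the hypotheses. Indeed, if $\sigma$ is the involution, double the matrix size and compose $\sigma$ with the exchange of the two blocks. The resulting real form lies in the same class and contains $X\oplus\sigma(X)$ for every $X\in V$.

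Thus Sinclair's formula holds throughout exactly twelve of the 28 classes. Theorem~\ref{thm:2} concerns formulas of the shape \eqref{eq:main}; we do not obtain a replacement for them when $\beta=1,4$.

\section{Two Examples}

In both examples $a=b=1$. In family 1 the companion is
\[
\frac1{\sqrt2}\begin{bmatrix}\xi_0+\xi_1&\xi_2+\xi_3\\ \xi_2-\xi_3&\xi_0-\xi_1\end{bmatrix},
\]
with independent standard normal $\xi_j$. Its eigenvalues are $(\xi_0\pm\sqrt\tau)/\sqrt2$, where $\tau=\xi_1^2+\xi_2^2-\xi_3^2$ has density proportional to $e^{-\tau/2}\erfc\sqrt{\max(-\tau,0)}$. The map $(\xi_0,\tau)\mapsto(e_1,e_2)$ has constant Jacobian, so
\[
h(z_1,z_2)\propto e^{-(z_1^2+z_2^2)/2}\erfc\big(\sqrt2\,|\im z_1|\big).
\]
By \eqref{eq:omega2}, Theorem~\ref{thm:1} becomes the main theorem of \cite{S}, the constant being fixed by $\la1\ra=1$. Corollary~\ref{cor:1} becomes the JPDF of \cite{LS,E}.

In family 10 the $z_j$ are the eigenvalues of $A\overline A$, where $A$ is a complex Ginibre matrix. In rank two, write $A=S+\left[\begin{smallmatrix}0&t\\-t&0\end{smallmatrix}\right]$ with $S$ symmetric, and put $r=|t|^2$. Then $e_1=\Tr S\overline S-2r$ and $e_2=|\det S+t^2|^2$. The eigenvalues of $S\overline S$ have Jacobian $|x_1-x_2|$, and the phase of $\det S$ is uniform. So $(e_1,\det S,t)\in\R\times\C^2$ has density proportional to $e^{-e_1/2-2r}$ on the set $|\det S|\leq e_1/2+r$. Substituting $\det S+t^2=\sqrt{e_2}\,e^{i\theta}t^2/r$ and integrating over $t$, we find that, up to a common constant,
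\[
h(x_1,x_2)=e^{-(x_1+x_2)/2}\,\mathbf 1_{x_1,x_2>0},\qquad
h(\overline w,w)=\frac{e^{-\re w}}{2\pi}\int\exp\left(-\frac{(\im w)^2}{\re w+|w|\cos\theta}\right)d\theta .
\]
The integral is over those $\theta\in(-\pi,\pi)$ for which the denominator is positive.

\section{The Proof of Theorem~\ref{thm:1}}

\subsection{Notation for Operators and Pfaffians}

In this subsection $\beta$ is arbitrary. Put
\[
g(z)=1,\quad D=\partial^2\quad(\delta=1),\qquad\qquad g(z)=4z,\quad D=4z\partial^2+4(\nu+1)\partial\quad(\delta=2).
\]
A subscript $j$ refers to the variable $z_j$. Let
\[
\mc M:=\sum_{j<k}\frac{g_j\partial_j-g_k\partial_k}{z_j-z_k}=\frac1\Delta\sum_jg_j(\partial_j\Delta)\partial_j .
\]
An antisymmetric polynomial of degree less than $\deg\Delta$ is zero, so
\begin{equation}\label{eq:harm}
\sum_jD_j\Delta=0,\qquad \sum_j\partial_j(g_j\partial_j\Delta)=0 .
\end{equation}
On functions of the eigenvalues, the Laplacian of $\mc H$ acts as $J^{-1}\sum_j\partial_{\gamma_j}J\partial_{\gamma_j}$, where $J$ is the density in \eqref{eq:weyl} \cite[Ch.~II, \S3]{H}. In the variables $z$ this operator is $\sum_jD_j+\beta\mc M$.

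The Laplacian extends holomorphically to $V$. On $\mf q$ it becomes $\square:=\nabla_+^2-\nabla_-^2$, where $\nabla_\pm^2$ are the Laplacians of $\mc H_+$ and $i\mc H_-$. By \eqref{eq:harm}, for a polynomial $F$ in $e$ we therefore have, on $\mf q$,
\begin{equation}\label{eq:radial}
\square F=\frac1\Delta\sum_jD_j(\Delta F)+(\beta-2)\mc MF .
\end{equation}

Let $\mc P(f_1,\dots,f_N)$ be the Pfaffian of \eqref{eq:U} with $f_j$ in place of $\psi P_j$. With $\epsilon=(-1)^{d(d-1)/2}$, the definition of the Pfaffian gives
\begin{equation}\label{eq:pf}
\mc P(f_1,\dots,f_N)=\frac{\epsilon}{2^mm!}\sum_{\pi\in S_N}\sgn(\pi)\prod_{n=1}^m\omega(f_{\pi(2n-1)},f_{\pi(2n)})\prod_{i=1}^d\ell_i(f_{\pi(2m+i)}).
\end{equation}
Rescaling $\omega$, or replacing the borders by $d$ linear combinations of them, multiplies $\mc P$ by a constant. Finally, for polynomials $f_j$ the quotient $\det[f_j(z_k)]/\Delta(z)$ is a symmetric polynomial, and we set
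\[
\Lambda_{a,b}(f_1,\dots,f_N):=\big\la\det[f_j(z_k)]/\Delta(z)\big\ra_{a,b}.
\]
This makes sense for $b=0$ as well. For the companion, $\Lambda_{a,b}=\omega$.

\subsection{Steps in the Proof}

Let $\beta=2$ and $c=a+b$. The operator $D$ lowers degrees, so $T:=e^{-bD/2}$ is defined on polynomials.

\begin{lemma}\label{lem:heat}
$\Lambda_{a,b}(f_1,\dots,f_N)=\Lambda_{c,0}(Tf_1,\dots,Tf_N)$.
\end{lemma}

The right side is an average over the Hermitian matrices $\mc H_+$. Let $\omega^0$ be the form $\Lambda_{c,0}$ of the companion. Define $\ell_1^0,\dots,\ell_d^0$ by replacing $(a,b)$ by $(c,0)$ in the borders, except that $\lambda_{0,2\nu+2+2k}$ is replaced by $f\mapsto f^{(k)}(0)$. Let $\mc P^0$ be the form \eqref{eq:pf} built from $\omega^0$ and the $\ell^0_i$.

\begin{lemma}\label{lem:herm}
$\Lambda_{c,0}$ is a constant multiple of $\mc P^0$.
\end{lemma}

\begin{lemma}\label{lem:border}
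On polynomials, each $\ell_i^0\circ T$ is a linear combination of $\ell_1,\dots,\ell_d$.
\end{lemma}

Lemma~\ref{lem:heat}, applied to the companion, gives $\omega(f_1,f_2)=\omega^0(Tf_1,Tf_2)$. The three lemmas therefore show that $\Lambda_{a,b}$ is a constant multiple of $\mc P$ on polynomials. Since $\Lambda_{a,b}(P_1,\dots,P_N)=1$, we conclude that $\mc C\neq0$ and $\Lambda_{a,b}=\mc C^{-1}\mc P$.

To pass to Borel functions we write $\mc P$ as an expectation. Let $(\zeta_1,\zeta_2),\dots,(\zeta_{2m-1},\zeta_{2m})$ be the eigenvalue variables of $m$ copies of the companion. Let $\zeta_{2m+i}$ be the variable $\sqrt a\,\xi$ or $a\chi_s^2-b\chi_t^2$ which defines $\ell_i$. Take these $m+d$ objects to be independent. Let $\rho$ be the product of the factors $\xi^k$ belonging to the borders $\lambda_k$, with $\rho=1$ if there are none. Laplace expansion along pairs of columns turns \eqref{eq:pf} into
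\begin{equation}\label{eq:model}
\mc P(f_1,\dots,f_N)=\E\left[\frac{\det[f_j(\zeta_k)]}{\Delta(\zeta)}\,R\right],\qquad
R:=\frac{\epsilon\,\rho\,\Delta(\zeta)}{m!\prod_{n=1}^m(\zeta_{2n}-\zeta_{2n-1})} .
\end{equation}
The quotients $\det[f_j(z_k)]/\Delta(z)$ span the symmetric polynomials. Hence
\begin{equation}\label{eq:all}
\la F(e(z))\ra=\mc C^{-1}\,\E\big[F(e(\zeta))\,R\big]
\end{equation}
for every polynomial $F$ on $\R^N$.

Now $R$ is a real polynomial in $\rho$ and $\zeta$ which is symmetric in each pair $\zeta_{2n-1},\zeta_{2n}$. So $R$ and the $e_k(\zeta)$ are real homogeneous polynomials in the underlying Gaussian variables. Both $e_k(\zeta)$ and $e_k(z)$ have degree $\delta k$. Polynomials in Gaussian variables are in general not determined by their moments, but homogeneity removes this difficulty.

\begin{lemma}\label{lem:mom}
Let $\xi\in\R^n$ and $\xi'\in\R^{n'}$ be standard Gaussian vectors. Let $\phi,\phi'$ be polynomial maps to $\R^N$ whose $k$th coordinates are homogeneous of degree $\delta k$, and let $R$ be a real homogeneous polynomial. If
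\[
\E F(\phi(\xi))=\E[F(\phi'(\xi'))R(\xi')]
\]
for all polynomials $F$, then the same holds for all bounded Borel $F$.
\end{lemma}

Thus \eqref{eq:all} holds for every bounded Borel $F$, multiplicative or not. If $\psi$ is bounded, take $F(e(z))=\prod_j\psi(z_j)$. Since $\det[\psi P_j(\zeta_k)]=\Delta(\zeta)\prod_k\psi(\zeta_k)$, equation \eqref{eq:model} gives \eqref{eq:main}.

For general $\psi$, put $\psi_n=\psi\mathbf 1_{|\psi|\leq n}$. The entries of $U_{\mathbf P}$ formed from $|\psi_n|$ are bounded uniformly in $n$, so $\la|\Psi|\ra<\infty$ by monotone convergence. Dominated convergence, applied to $\psi_n$, completes the proof of Theorem~\ref{thm:1}. It remains to prove the lemmas.

\subsection{The Proof of Lemma~\ref{lem:heat}}

For a polynomial $f$ on $\mf q$ we have $\la f\ra_{a,b}=\big(e^{(a\nabla_+^2+b\nabla_-^2)/2}f\big)(0)$. Since $a\nabla_+^2+b\nabla_-^2=c\nabla_+^2-b\,\square$ and these operators commute,
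\begin{equation}\label{eq:heat}
\la f\ra_{a,b}=\la e^{-b\square/2}f\ra_{c,0}.
\end{equation}
By \eqref{eq:radial} with $\beta=2$, the operator $e^{-b\square/2}$ takes $\det[f_j(z_k)]/\Delta$ to $\det[Tf_j(z_k)]/\Delta$. \qed

\subsection{The Proof of Lemma~\ref{lem:herm}}

In each family, $\mc H_+$ is a Wigner--Dyson space, a space of rectangular matrices, a space of complex symmetric or antisymmetric matrices, or a sum of two such spaces. Its eigenvalue or singular value density is classical \cite{AZ}, \cite[Chs.~1, 3]{F}. Below we suppress constants and the Gaussian factor $\prod_je^{-\gamma_j^2/2c}$.

On $\mc H_+$, some number $n_0$ of the $z_k$ may vanish identically. In $\det[f_j(z_k)]/\Delta$ the corresponding columns then become $f_j^{(k)}(0)$, $k<n_0$, and $\Delta$ becomes the Vandermonde product of the other variables times $\prod z_k^{n_0}$. These columns supply the borders $f\mapsto f^{(k)}(0)$. We divide the density by this denominator. There are four cases.

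\smallskip
\emph{Families 1, 4, 6, 8, 10.} The nonzero variables $x_j$ have density $|\Delta(x)|\prod x_j^{\kappa+n_0}$, with the following data.
\begin{itemize}
\item In family 1, $\mc H_+$ is the GOE, and $\kappa=n_0=0$.
\item In family 4, $\mc H_+$ consists of real $p\times q$ matrices, $n_0=N-q$, and $\kappa+n_0=(p-q-1)/2$. So $\kappa=-1/2$ or $0$ according as $p+q$ is even or odd.
\item In families 6 and 10, $\mc H_+$ consists of complex symmetric matrices, and $\kappa=n_0=0$.
\item In family 8, $\mc H_+$ consists of real $N\times(N+\nu)$ matrices, $n_0=0$ and $\kappa=(\nu-1)/2$.
\end{itemize}
The quotient is $\sgn\Delta(x)\prod x_j^\kappa$. We have $\sgn\Delta(x)=\Pf[\sgn(x_k-x_j)]$, where the matrix is bordered by ones if its order is odd \cite{dB}.

\smallskip
\emph{Families 2, 5, 7, 9.} Each nonzero variable $x_j$ occurs twice and gives two columns $f(x_j),f'(x_j)$. The denominator is $\Delta(x)^4\prod x_j^{2n_0}$, and the density is $\Delta(x)^4\prod x_j^{\kappa+2n_0}$. In the order listed, $\mc H_+$ is the GSE, the complex antisymmetric $N\times N$ matrices, the quaternion $p\times q$ matrices, and the quaternion $\frac N2\times\frac{N+\nu}2$ matrices. Correspondingly,
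\[
(\kappa,n_0)=(0,0),\quad(0,\,N\bmod2),\quad(1,\,p-q),\quad(\nu+1,\,0).
\]
The quotient is $\prod x_j^\kappa$.

\smallskip
\emph{Families 3, 12.} In family 3, $\mc H_+$ is a sum of two GUEs, of sizes $n_1=p$ and $n_2=q$; put $n_0=\nu_1=\nu_2=0$. In family 12 it is $\C^{p\times p'}\oplus\C^{q\times q'}$. In both cases there are $n_1$ variables $x_j$ and $n_2$ variables $y_k$, with density $\Delta(x)^2\Delta(y)^2\prod x_j^{\nu_1+n_0}\prod y_k^{\nu_2+n_0}$. The quotient is $\prod x_j^{\nu_1}\prod y_k^{\nu_2}$ times the Cauchy--Vandermonde determinant
\[
\frac{\Delta(x)\Delta(y)}{\prod_{j,k}(y_k-x_j)}=\pm\det\left[\ \Big(\frac1{y_k-x_j}\Big)_{k\leq n_2}\ \Big|\ \big(x_j^{\,i}\big)_{0\le i<n_1-n_2}\ \right]_{j\le n_1}.
\]

\smallskip
\emph{Family 11.} Here $\mc H_+=\{A=A'\}$ is the GUE, and $z_j=x_j^2$. By Schur's Pfaffian identity the quotient is
\[
\frac{\Delta(x)^2}{\Delta(x^2)}=\prod_{j<k}\frac{x_k-x_j}{x_k+x_j}=\Pf\left[\frac{x_k-x_j}{x_k+x_j}\right],
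\]
where the matrix is again bordered by ones if $N$ is odd.

\smallskip
Now expand the quotient as a signed sum over matchings of the variables; in the second case there is nothing to expand. Multiply by the determinant of the $f_j$ and integrate. Each term is absolutely integrable, because the determinant is divisible by the denominators $y_k-x_j$ or $x_k+x_j$ which occur. The determinant is antisymmetric, so relabeling the variables shows that all terms contribute equally.

In a single term, expand the determinant along the $m$ matched pairs of columns and the $d$ remaining columns. The integral factors and has the form \eqref{eq:pf}. The unmatched columns give multiples of the $\ell_i^0$, because at $(c,0)$ the functional $\lambda_{s,t}$ with $s>0$ has weight $x^{s/2-1}e^{-x/2c}$. Each matched pair gives one and the same skew form, which depends only on the family and on $\kappa$ or $(\nu_1,\nu_2)$. The companion has the same values of these parameters, and has $m=1$, $d=0$. So this skew form is a multiple of $\omega^0$. \qed

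\subsection{The Proof of Lemma~\ref{lem:border}}

A superscript $0$ indicates the parameters $(c,0)$.

If $\delta=1$, then $\lambda_0=\lambda_0^0\circ T$, and $T$ commutes with $\partial$. By Gaussian integration by parts, $\lambda_0,\dots,\lambda_k$ span the same space as $\lambda_0\circ\partial^i$, $i\leq k$. The same holds at $(c,0)$, and the claim follows.

Let $\delta=2$ and $s+t=2\nu+2$. On $\R^s\times\R^t$ put $z=|x|^2-|y|^2$. Then $(\nabla_x^2-\nabla_y^2)f(z)=Df(z)$, so the argument for \eqref{eq:heat} gives
\begin{equation}\label{eq:b}
\lambda_{s,t}=\lambda^0_{s,t}\circ T .
\end{equation}
Suppose $s>0$. Differentiating the gamma density gives
\[
\partial_a\lambda_{s',t}=\frac{s'}{2a}\,(\lambda_{s'+2,t}-\lambda_{s',t})\qquad(s'>0).
\]
So the functionals $\partial_a^i\lambda_{s,t}$, $i\le k$, span the same space as the $\lambda_{s+2i,t}$, $i\leq k$. The same holds at $(c,0)$. As $T$ does not depend on $a$, differentiating \eqref{eq:b} proves the claim for these borders.

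If $s=0$, then \eqref{eq:b} reads $\lambda_{0,t}(f)=(Tf)(0)$. Differentiate $k$ times in $b$. The left side becomes a combination of the $\lambda_{0,t+2i}(f)$, $i\leq k$. The right side becomes $(-\frac12)^k(D^kTf)(0)$, which is a nonzero multiple of $(Tf)^{(k)}(0)$ because $\nu>-1$. \qed

\subsection{The Proof of Lemma~\ref{lem:mom}}

Adding unused coordinates to $\xi$ or $\xi'$, we may assume $n=n'+\deg R$. For $r>0$ and $y\in\R^N$ write $r\cdot y=(r^{\delta k}y_k)_k$. In polar coordinates the difference of the two sides is
\[
\int_0^\infty r^{n-1}e^{-r^2/2}\int_{\R^N}F(r\cdot y)\,d\tau(y)\,dr .
\]
Here $\tau$ is the difference of the images of two finite signed measures on unit spheres, so it has compact support. If $F$ is a monomial, the expression is a positive multiple of $\int F\,d\tau$. Hence all moments of $\tau$ vanish, and $\tau=0$ by the Weierstrass approximation theorem. \qed

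\subsection{The Proof of Corollary~\ref{cor:1}}

We read off the density from the right side of \eqref{eq:all}. A companion pair has density $(x'-x)h(x,x')$ on real pairs $x<x'$, and $2|w-\overline w|\,h(\overline w,w)$ on the upper half-plane. In $R$, the factors which join a non-real pair to the other variables have positive product.

Fix the $x_j$ and the $w_n$, and assign them to the $m$ pairs and the $d$ borders. This assignment contributes $\epsilon\,2^M|\Delta|/(m!\,\mc C)$, times the corresponding product of values of $h$ and the $v_i$, times the sign of the permutation in which the $x_j$ appear in $\zeta$. The $m!$ orderings of the pairs contribute equally. The remaining signed sum over the real variables, multiplied by $\epsilon$, is the stated Pfaffian. \qed

\section{The Proof of Theorem~\ref{thm:2}}

\subsection{Steps in the Proof}

If $\beta=2$, Theorem~\ref{thm:1} applies. The form \eqref{eq:omega} is a distribution of order at most one, and replacing $\mf q$ by $i\mf q$ when $\delta=2$ only exchanges $a$ with $b$ and changes the sign of $z$. For the converse we show that a Pfaffian formula forces a non-real pair to separate from the other variables, and that this is incompatible with a differential equation for the density.

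Let $\mc R\subset\R^N$ be the set of $e$ for which $\Delta(z)\prod_jg(z_j)\neq0$. A nonzero polynomial on $V$ is nonzero on $\mf q$, so $e(X)\in\mc R$ almost surely. As local coordinates on $\mc R$ we use the real $z_j$ and the real and imaginary parts of the conjugate pairs. For non-real $z_j$, the symbol $\partial_j$ denotes the Wirtinger derivative. In these coordinates $de=2^M|\Delta|\,dz$, where $M$ is the number of pairs, and $|\Delta|/\Delta$ is locally constant. By the chain rule, \eqref{eq:radial} holds for all $F\in C_c^\infty(\mc R)$.

\begin{lemma}\label{lem:pde}
For every real form and all $a,b>0$, the law of $e$ has a smooth density $u$ on $\mc R$. There is a differential operator $K$ in one variable such that
\begin{equation}\label{eq:pde}
\sum_jK_ju=(\beta-2)\,\mc Mu .
\end{equation}
\end{lemma}

By hypothesis, $u>0$ at some point of $\mc R$ with variables $w_0,\overline{w_0},z_3^0,\dots,z_N^0$, where $\im w_0>0$. Take small open discs $O_3,\dots,O_N$ of equal radius about $z_3^0,\dots,z_N^0$. Their closures are to be disjoint, to avoid $w_0$ and the zeros of $g$, and to avoid $\R$ when the center is not real.

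Let $\Omega$ be the open upper half-plane with the closed discs removed; it is connected. Let $Y$ be the set of $y=(z_3,\dots,z_N)\in\prod O_j$ which are closed under conjugation, viewed as an open subset of $\R^{N-2}$. Setting $z_1=w$ and $z_2=\overline w$ embeds $\Omega\times Y$ in $\mc R$. We take the discs so small that $u(w_0,y)>0$ on $Y$.

\begin{lemma}\label{lem:split}
If the ensemble has a Pfaffian formula, then $u(w,y)=H(w)G(y)$ on $\Omega\times Y$, where $H\geq0$ and $G>0$ are smooth and $H(w_0)>0$.
\end{lemma}

\begin{lemma}\label{lem:rigid}
If $\beta\neq2$ and $u$ factors in this way, then there is a polynomial $Q$ such that $H(w)>0$ and $\log H(w)=\re Q(w)+O(\log|w|)$ for all large $w\in\Omega$.
\end{lemma}

Suppose that $\beta\ne2$ and that there is a Pfaffian formula. Each $|z_j|$ is at most $1+\|X\|^2$, so $\la e^{\varepsilon\max|z_j|}\ra<\infty$ for some $\varepsilon>0$. Therefore
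\begin{equation}\label{eq:finite}
\int_\Omega\int_Ye^{\varepsilon|w|}H(w)G(y)\,|\Delta|\,dy\,d^2w<\infty .
\end{equation}
On the other hand, there is a sector $0<\theta_1\le\arg w\le\theta_2<\pi$ of positive angle on which $\re Q(w)\geq-\varepsilon|w|/2$ for large $w$. If $\deg Q\geq2$, take a sector on which the leading term has positive real part. If $\deg Q\le1$, the linear term has nonnegative real part on one of the real half-axes; take a sector close to it. On this sector $|\Delta|$ is bounded below for large $w$, so the integral \eqref{eq:finite} diverges by Lemma~\ref{lem:rigid}. This contradiction proves the first assertion of the theorem. The second is proved in Section~\ref{sec:kr}.

\subsection{The Proof of Lemma~\ref{lem:pde}}

Let $W_k$ be the gradient of $e_k$ with respect to the indefinite form $B$ on $\mf q$. It is a polynomial vector field. The identity $2W_kF=\square(e_kF)-e_k\square F-F\square e_k$ and \eqref{eq:radial} show that $W_k$ acts on functions of $e$ as $\sum_jg_j(\partial_je_k)\partial_j$. These $N$ vector fields are linearly independent at each point of $\mc R$.

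Let $F$ be supported in a fixed compact subset of $\mc R$. Then any derivative $\partial_e^\alpha F$ is a finite sum of terms $\varphi(e)\,W_{k_1}\cdots W_{k_r}F$, with $\varphi\in C_c^\infty(\mc R)$ independent of $F$. Gaussian integration by parts on $\mf q$ gives $|\la\partial_e^\alpha F\ra|\leq C_\alpha\sup|F|$. So all derivatives of the law of $e$ are measures on $\mc R$, and the law has a smooth density there.

Let $\mc E_\pm$ be the Euler operators of $\mc H_+$ and $i\mc H_-$, and let $\mc E=\mc E_++\mc E_-$. Put $B_0=a\dim\mc H_+-b\dim\mc H_-$. Integration by parts gives
\[
\la\square F\ra=\frac{\la\mc E_+F\ra}a-\frac{\la\mc E_-F\ra}b,\qquad \la(B-B_0)F\ra=a\la\mc E_+F\ra-b\la\mc E_-F\ra .
\]
Consequently
\begin{equation}\label{eq:stein}
\big\la ab\,\square F+(a-b)\,\mc EF-(B-B_0)F\big\ra=0 .
\end{equation}
On functions of $e$ we have $\mc E=\delta\sum_jz_j\partial_j$, and $B=\sum_jz_j^{2/\delta}$.

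Let $F$ be supported in a coordinate patch, so that averages are integrals against a constant multiple of $u\Delta\,dz$. Insert \eqref{eq:radial} in \eqref{eq:stein} and integrate by parts. By the second identity in \eqref{eq:harm}, $\int u\Delta\,\mc MF\,dz=-\int F\Delta\,\mc Mu\,dz$. Since $\Delta$ is homogeneous, we obtain
\[
ab\Big(\sum_jD_j^{\mathsf t}u-(\beta-2)\mc Mu\Big)-(a-b)\,\mc Eu-Bu=\text{const}\cdot u,
\]
where $D^{\mathsf t}$ is the formal transpose of $D$. This has the form \eqref{eq:pde}. \qed

\subsection{The Proof of Lemma~\ref{lem:split}}

We have $d\le N$, since otherwise the Pfaffian vanishes identically. Formula \eqref{eq:pf} defines an antisymmetric distribution $\Theta$ on $\C^N$ with $\mc P(f_1,\dots,f_N)=\Theta(f_1\otimes\dots\otimes f_N)$. Hence $\Pf U_{\mathbf P}=\Theta(\Delta\,\psi^{\otimes N})/N!$. By polarization, a symmetric distribution is determined by its values on the functions $\psi^{\otimes N}$. So $\Delta\Theta$ is a nonzero multiple of the law of the randomly ordered $z_j$.

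Take test functions $f_1$ on $\Omega$, $f_2$ on the mirror image of $\Omega$, and $f_j$ on $O_j$ for $j\geq3$. Write $\mathbf f=(f_3,\dots,f_N)$. The supports are disjoint, so we may divide by $\Delta$. This gives, with a nonzero constant,
\[
\mc P(f_1,f_2,\mathbf f)=\text{const}\int_\Omega f_1(w)f_2(\overline w)\,I_{\mathbf f}(w)\,d^2w,\qquad I_{\mathbf f}(w):=\int_Yu(w,y)\prod_{j\geq3}f_j(z_j)\,dy .
\]

Now fix $\mathbf f$. In \eqref{eq:pf}, the terms which pair $f_1$ with $f_2$ add up to $\omega(f_1,f_2)\,\pi(\mathbf f)$ for some number $\pi(\mathbf f)$. Every other term is a linear form in $f_1$ times a linear form in $f_2$. So the bilinear form $\mc P(\cdot,\cdot,\mathbf f)-\pi(\mathbf f)\,\omega$ has finite rank. In contrast, a form $\int f_1(w)f_2(\overline w)I(w)\,d^2w$ with $I$ continuous has finite rank only if $I=0$, as one sees from test functions with disjoint supports.

Choose nonnegative $\mathbf f^0$ such that $H:=I_{\mathbf f^0}$ has $H(w_0)>0$. It follows that $\pi(\mathbf f^0)\neq0$, and that $\pi(\mathbf f^0)I_{\mathbf f}-\pi(\mathbf f)H=0$ for every $\mathbf f$. Hence $I_{\mathbf f}(w)H(w_0)=I_{\mathbf f}(w_0)H(w)$. Since $\mathbf f$ is arbitrary, $u(w,y)=H(w)\,u(w_0,y)/H(w_0)$. \qed

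\subsection{The Proof of Lemma~\ref{lem:rigid}}

Let $\Omega_+=\{H>0\}$. Put $\phi_i=g_i\partial_i\log H$ for $i=1,2$, and $\vartheta_j=g_j\partial_j\log G$ for $j\geq3$. Divide \eqref{eq:pde} by $(\beta-2)u$. Every term depends on $w$ alone or on $y$ alone, except those terms of $\mc M$ which join the two groups of variables. Thus, on $\Omega_+\times Y$,
\begin{equation}\label{eq:fe}
\sum_{i=1}^2\sum_{j=3}^N\frac{\phi_i(w)-\vartheta_j(y)}{z_i-z_j}=\Phi(w)+\Phi'(y)
\end{equation}
for some functions $\Phi,\Phi'$. The sum is not empty, because $N\geq3$.

We first show that $\phi_1$ is rational. Let $S_y(z)=\sum_{j\geq3}(z-z_j)^{-1}$. Choose $y^0,y^1,y^2\in Y$ so that no two have a coordinate in common. The functions $S^l=S_{y^l}-S_{y^0}$, $l=1,2$, have different poles and are therefore linearly independent. Subtracting \eqref{eq:fe} at $y^0$ from \eqref{eq:fe} at $y^l$ shows that
\[
S^l(z_1)\,\phi_1+S^l(z_2)\,\phi_2\qquad(l=1,2)
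\]
are rational functions of $(z_1,z_2)=(w,\overline w)$. The determinant of this linear system is a nonzero rational function. So, on a dense open subset of $\Omega_+$, the functions $\phi_1,\phi_2$, and then $\Phi$, agree with fixed rational functions of $(z_1,z_2)$.

A rational function of $(w,\overline w)$ which vanishes on an open set is zero. Hence, for each $y$, \eqref{eq:fe} is an identity in independent complex variables $z_1,z_2$. Only finitely many lines $z_1=\text{const}$ are polar for $\phi_1$, $\phi_2$ or $\Phi$. If $z_1=z_3$ is not one of them, the residue of \eqref{eq:fe} along it gives $\phi_1(z_3,z_2)=\vartheta_3(y)$ identically in $z_2$. So $\partial\phi_1/\partial z_2$ vanishes on infinitely many lines, and $\phi_1$ is a rational function of $z_1$ alone.

Put $r=\phi_1/g$. As $H$ is real, $d\log H=2\re(r(w)\,dw)$ on $\Omega_+$, away from the poles of $r$. On a disc in $\Omega$ free of poles, the continuous function $H\exp(-2\re\int r)$ is locally constant wherever it is nonzero, so it is constant. The complement of the poles in $\Omega$ is connected, so $H>0$ on all of it. Integrating the expansion of $r$ at infinity now proves the lemma. \qed

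\subsection{Kramers Pairs Counted Twice}\label{sec:kr}

Suppose that $\la\prod_j\psi(z_j)^2\ra$ were given by a Pfaffian formula with $2N$ polynomials. Take
\[
\psi=\sum_{i=1}^4t_i\varphi_i+\sum_{j\geq3}s_jf_j,
\]
where $\varphi_1,\varphi_2$ are supported in $\Omega$, $\varphi_3,\varphi_4$ are supported in its mirror image, and $f_j\ge0$ is a fixed test function on $O_j$ which is positive at the center. The coefficient of $t_1t_2t_3t_4\prod s_j^2$ in the average is
\[
\int_\Omega\varphi_1(w)\varphi_2(w)\varphi_3(\overline w)\varphi_4(\overline w)\,I(w)\,d^2w,
\]
where $I$ is continuous and $I(w_0)>0$. Restrict this four-linear form to $n$ nonnegative test functions with disjoint supports near $w_0$, and to their mirror images. It becomes a diagonal tensor with $n$ nonzero entries.

In the expansion of the Pfaffian, each factor involves at most two of the $\varphi_i$. So the same tensor is a sum of a bounded number of terms, each the product of two multilinear forms in complementary nonempty sets of arguments. The least possible number of such terms is called the partition rank, and for a diagonal tensor it equals the number of nonzero entries \cite{N}. For large $n$ this is a contradiction. \qed

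\end{document}
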